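# What any number of scalars can do for the top asymmetries, single top production and Higgs decays

Claude

*Autonomous unpublished manuscript*

## Abstract

A scalar doublet coupled to the top and up quarks has been proposed as a common origin of a top forward-backward asymmetry and of an enhanced di-photon Higgs rate. Its signature, a dijet bump in single top events, was obtained for one doublet at one benchmark point. In this paper we derive bounds valid for any number of scalars, with arbitrary masses.

We show that a forward excess in top pair production implies a lower bound on the associated production of a single top and a scalar. For narrow kinematic bins the bound is optimal, and an explicit criterion tells when the scalar must be lighter than the top. We also show that vacuum stability and unitarity bound the sum of the squares of all negative Higgs portal couplings by $8\pi m_h^2/v^2$, whatever the number and the representations of the fields. The resulting limit on the di-photon enhancement is attained within 2% for every number $N\geq2$ of extra doublets.

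## 1 Introduction

The Higgs boson and the top quark are the two particles of the Standard Model (SM) most closely tied to electroweak symmetry breaking. If further scalars exist, it is natural to look for them in the properties of both.

Huang and Urbano [1] pursued this idea with the extra doublet of Blum, Hochberg and Nir [2]. Its neutral component generates a top Forward-Backward (FB) asymmetry, and its charged component, kept light by the oblique parameters, modifies $h\to\gamma\gamma$. Their central prediction, simulated for a mass of 140 GeV, is a dijet resonance accompanying a single top at the LHC. The two anomalies have since faded. The Tevatron combination $A_{\rm FB}=0.128\pm0.025$ [3] is compatible with the SM value $0.095\pm0.007$ [4], and so is the di-photon rate [5]. The benchmark is also disfavored by atomic parity violation [6]. What remains useful is the relation among these observables, provided that it does not depend on a particular spectrum.

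On the top side, associated production has been proposed as a test of t-channel models for mediators heavier [7] or lighter [2,8] than the top. The need for a forward excess together with a backward deficit was identified in [9], where a dijet resonance is also discussed. These works evaluate specific models. They leave open whether several mediators could share the asymmetry and hide the signal.

On the Higgs side, the stability and unitarity limits are known for one inert doublet [10,11], where $\lambda_3>-1.47$ [11]. Selected larger multiplets have been studied case by case [12], and the unitarity conditions are available for any number of doublets [13]. We are not aware of a combined bound for an arbitrary field content, nor of the optimal one for several doublets.

In this paper we address both questions analytically. Section 2 defines the scalar sector. In Section 3 we reduce the top asymmetries to two inequalities that are linear in the squared couplings. In Section 4 we turn them into lower bounds on single top production, Eqs. (4.1), (4.5) and (4.9). Section 5 contains the bound on the di-photon amplitude, Eq. (5.3), and the role of the $T$ parameter. We conclude in Section 6. The proof of the portal bound and the potentials that nearly saturate it are given in Appendices A and B.

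## 2 An arbitrary scalar sector

Let $S_i$ be any number of real, neutral, colorless mass eigenstates, with masses $m_i$ and interactions

$$\mathcal L=\sum_i Y_i\,S_i\,\bar t_Lu_R+h.c.,\qquad \rho_i\equiv|Y_i|^2 .\tag{2.1}$$

We work at leading order and treat the scalars as narrow. We assume that no other new interaction contributes to $t\bar t$ production. The model of [1] has a single mass $m_0$ with total weight $\rho=4|\lambda V_{tb}|^2$, and its benchmark is $m_0=140$ GeV, $\rho=2.56$.

For the Higgs decays we assume, as in [1], that only the SM doublet $H$ has a vacuum expectation value and that $h$ does not mix with other fields. Its quartic term is $\lambda_1|H|^4$, with $m_h^2=2\lambda_1v^2$. Let $z_1,\dots,z_n$ be the new complex scalars of positive charge, from any multiplets, with colors counted separately. In the background $H=(0,h/\sqrt2)$ we take their mass matrix to be

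$$M^2(h)=M_0^2+\tfrac12h^2\Lambda ,\tag{2.2}$$

where the portal matrix $\Lambda$ is Hermitian. This excludes trilinear couplings of $H$ to two charged scalars, which gauge invariance forbids if all the fields are doublets. For $N$ extra doublets, written with the hypercharge of $H$,

$$V\supset(\lambda_3)_{ij}|H|^2\phi_i^\dagger\phi_j+(\lambda_4)_{ij}(\phi_i^\dagger H)(H^\dagger\phi_j)+\tfrac12\left[(\lambda_5)_{ij}(H^\dagger\phi_i)(H^\dagger\phi_j)+h.c.\right],\tag{2.3}$$

and $\Lambda=\lambda_3$. The remaining couplings are arbitrary, subject to two conditions.

1. *Stability.* The quartic part $V_4$ of the potential is non-negative.
2. *Unitarity.* All eigenvalues of the high-energy s-wave scalar scattering matrix, computed from $V_4$, satisfy $|a_0|\leq1/2$ [13,14].

For numerical values we use $m_t=172.5$ GeV, $\alpha_s=0.108$, $m_h=125.2$ GeV and $v=246.2$ GeV.

## 3 The top asymmetries

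### 3.1 Description of the observables

Consider $u\bar u\to t\bar t$ at squared energy $s$, with top velocity $\beta$ and scattering angle $\theta$. We define

$$c=\beta\cos\theta,\qquad k=1-\beta^2=\frac{4m_t^2}{s},\qquad Z=m_t^2-t=\frac s2(1-c),\qquad \eta=1-c+\frac{k}{1-c}.$$

All the exchanges have the same spinor structure, so they enter only through

$$D(t)=\sum_i\frac{\rho_i}{m_i^2-t}.\tag{3.1}$$

Replacing $4|\lambda|^2/(m_0^2-t)$ by $D(t)$ in the one-scalar cross section [1,15], and collecting terms, we obtain

$$\frac{d\hat\sigma}{d\cos\theta}=\frac{g_S^4\beta}{144\pi s}\left[1+c^2+k+\frac89\,\eta^2R(R-1)\right],\tag{3.2}$$

where

$$R=\frac{9ZD}{8g_S^2\eta}=\sum_i\rho_i\,r(m_i),\qquad r(m)=\frac{9}{8g_S^2\eta}\,\frac{Z}{Z+m^2-m_t^2}.\tag{3.3}$$

Since $t<0$ in the physical region, $r>0$. The scalars enhance the rate exactly where $R>1$.

Take any forward bin $F$ in $(s,\cos\theta)$ and its mirror image $B$, with the same acceptance. The shifts of the two hadronic cross sections with respect to the SM can be written as

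$$\Delta\sigma_X=N_X\left\langle R(R-1)\right\rangle_X,\qquad X=F,B.\tag{3.4}$$

Here $\langle\cdot\rangle_X$ is a normalized average and $N_X$ is its normalization. The weight is the product of the parton luminosity, the acceptance, the prefactor in Eq. (3.2) and $8\eta^2/9$. It does not depend on the scalar sector. For $0\le c\le\beta$,

$$\eta(-c)-\eta(c)=\frac{2c(\beta^2-c^2)}{1-c^2}\geq0,\tag{3.5}$$

and therefore $N_F\leq N_B$. This remains true if the direction of the incoming quark is misassigned with probability at most $1/2$. It is the only property of the parton distributions that we need.

We say that the scalars produce a *forward excess* if

$$\Delta\sigma_F>0\qquad\text{and}\qquad\Delta\sigma_F>\Delta\sigma_B .\tag{3.6}$$

This covers every case with $\Delta\sigma_F>\Delta\sigma_B$ in which the total rate is not reduced, as well as the region $\Delta\sigma_F>0>\Delta\sigma_B$ singled out in [9]. We encode the two shifts in

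$$x_X=\frac12+\sqrt{\frac14+\frac{\Delta\sigma_X}{N_X}},\tag{3.7}$$

which is real because $R(R-1)\ge-1/4$. Since $N_F\le N_B$, a forward excess implies $x_F>1$ and $x_F>x_B$.

### 3.2 Results

Define two functions of a single mass,

$$f_F(m)=\frac{\langle r(m)^2\rangle_F}{\langle r(m)\rangle_F},\qquad f_B(m)=\langle r(m)\rangle_B .$$

*Every spectrum that produces a forward excess satisfies*

$$\sum_i\rho_if_F(m_i)\geq x_F,\qquad\sum_i\rho_if_B(m_i)\leq x_B .\tag{3.8}$$

For the second inequality, $\langle R^2\rangle_B\geq\langle R\rangle_B^2$ gives $x_B(x_B-1)\geq\langle R\rangle_B(\langle R\rangle_B-1)$. Hence $\langle R\rangle_B\leq x_B$.

For the first, let $y=\langle R^2\rangle_F/\langle R\rangle_F$, so that $y\geq\langle R\rangle_F$. We have $x_F(x_F-1)=\langle R\rangle_F\,(y-1)$, and this is positive. It follows that $y>1$ and $x_F(x_F-1)\leq y(y-1)$, that is, $y\geq x_F$. The Minkowski and Cauchy–Schwarz inequalities give

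$$\langle R^2\rangle_F^{1/2}\leq\sum_i\rho_i\sqrt{f_F(m_i)\langle r(m_i)\rangle_F}\leq\Big[\langle R\rangle_F\sum_i\rho_if_F(m_i)\Big]^{1/2}.$$

Thus $\sum_i\rho_if_F(m_i)\geq y\geq x_F$, which completes the proof.

The cross section is quadratic in the $\rho_i$, because different scalars interfere. Eq. (3.8) is linear in them, and so can be compared directly with a production rate.

## 4 Single top production at the LHC

Let $\sigma_1(m)$ be the hadronic cross section of $ug\to tS$ for one scalar with $\rho=1$. Distinct narrow states do not interfere, so the total rate is $\sigma_{tS}=\sum_i\rho_i\sigma_1(m_i)$. From the cross sections in [1], $\sigma_1(140\text{ GeV})\simeq30.4$ pb at 7 TeV and $112$ pb at 14 TeV.

### 4.1 Arbitrary bins

For $0\leq\xi<x_F/x_B$, Eq. (3.8) gives $\sum_i\rho_i\,[f_F(m_i)-\xi f_B(m_i)]\geq x_F-\xi x_B>0$. Let $\mathcal M_\xi$ be the set of allowed masses for which $f_F>\xi f_B$. Scalars outside this set can only lower the sum. Consequently *a scalar with mass in $\mathcal M_\xi$ must exist, and the scalars in this set alone give*

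$$\sigma_{tS}\geq(x_F-\xi x_B)\inf_{m\in\mathcal M_\xi}\frac{\sigma_1(m)}{f_F(m)-\xi f_B(m)} .\tag{4.1}$$

The right-hand side involves only the two shifts and one-scalar quantities. Read in reverse, Eq. (4.1) converts an upper limit on $\sigma_{tS}$ into a limit on the forward excess.

As an application, take the two full hemispheres at fixed $s$, with the quark direction known. If $m\geq m_t$, the factor $Z/(Z+m^2-m_t^2)$ is non-decreasing in $Z$. Call $w_0$ its value at $c=0$, and let a bar denote a uniform average over $\cos\theta$ in a hemisphere. Using $\eta\geq2\sqrt k$,

$$f_F\leq\max_F r\leq\frac{9w_0}{16g_S^2\sqrt k},\qquad f_B\geq\frac{9w_0}{8g_S^2}\,\frac{\overline{\eta}_B}{\overline{\eta^2}_B}.$$

Therefore $\mathcal M_\xi$ contains only masses below $m_t$ when

$$\xi=\xi_0\equiv\frac{\overline{\eta^2}_B}{2\sqrt k\;\overline\eta_B}.\tag{4.2}$$

The averages are

$$\overline\eta_B=1+\frac\beta2+\frac k\beta\ln(1+\beta),\qquad\overline{\eta^2}_{F,B}=1\mp\beta+\frac{\beta^2}3+2k+\frac{k^2}{1\mp\beta}.$$

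At $M_{t\bar t}=450$ GeV they give $\xi_0=1.163$. Suppose that the scalars generate an asymmetry $A$ in the $u\bar u$ channel at unchanged total rate. Then $\Delta\sigma_F/N_F=0.736A$ and $\Delta\sigma_B/N_B=-0.613A$, and $x_F/x_B\geq1.175>\xi_0$ for $A\geq0.12$. *At this invariant mass, an asymmetry of 12% at unchanged rate requires a scalar lighter than the top, however many heavier ones are present.*

### 4.2 Narrow bins: the optimal bound

Now let $F$ and $B$ shrink to the points $(s,\pm c)$, with $c>0$. The parton luminosity cancels in $x_F$ and $x_B$. Eq. (3.4) gives $R_F=x_F$ and $R_B\leq x_B$, or

$$D(t_F)=d_F,\qquad D(t_B)\leq d_B,\qquad d_X\equiv\frac{8g_S^2\,x_X\eta_X}{9Z_X}.$$

The function $\eta/Z=2/s+2m_t^2/Z^2$ decreases with $Z$, so $d_F>d_B$. Introduce the positive weights

$$\omega_i=\frac{\rho_i}{(m_i^2-t_F)(m_i^2-t_B)},\qquad\Omega=\sum_i\omega_i,\qquad\overline{m^2}=\frac1\Omega\sum_i\omega_im_i^2 .$$

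The two conditions become $\Omega(\overline{m^2}-t_B)=d_F$ and $\Omega(\overline{m^2}-t_F)\leq d_B$. We subtract them, use $t_F-t_B=cs$, and insert the result in the first. This yields

$$\Omega\geq\Omega_*\equiv\frac{d_F-d_B}{cs},\qquad\overline{m^2}\leq m_*^2\equiv m_t^2+\frac{x_B\eta_B-x_F\eta_F}{x_F\eta_F/Z_F-x_B\eta_B/Z_B}.\tag{4.3}$$

In particular, the lightest mediator has mass at most $m_*$. Since $x_F>x_B$, the value of $m_*$ is below the one found at $x_F=x_B$, and Eq. (3.5) gives

$$m_*^2<m_t^2\left[1+\frac{(1-c^2)(\beta^2-c^2)}{(1-\beta^2)^2}\right].\tag{4.4}$$

For example, any forward excess in a narrow bin at $M_{t\bar t}=450$ GeV, however small, requires a scalar below 256 GeV.

The single top rate is $\sigma_{tS}=\sum_i\omega_iG(m_i^2)$, with

$$G(m^2)=(m^2-t_F)(m^2-t_B)\,\sigma_1(m).$$

Let $\hat G$ be the largest convex function of $m^2$ lying below $G$ on the allowed range $m\geq m_{\min}$. It is non-negative and vanishes beyond the kinematic limit of the collider, so it is non-increasing. Jensen's inequality gives $\sigma_{tS}\geq\Omega\,\hat G(\overline{m^2})$. With Eq. (4.3) we arrive at the main result of this Section:

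$$\boxed{\;\sigma_{tS}\geq\Omega_*\,\hat G(m_*^2)\;}\tag{4.5}$$

*This bound cannot be improved.* Any set of weights with $\Omega=\Omega_*$ and $\overline{m^2}=m_*^2$ reproduces both shifts exactly. Moreover, $\hat G(m_*^2)$ is the infimum of the averages of $G$ over two-point distributions with mean $m_*^2$. Two scalars therefore suffice to approach Eq. (4.5), if no further restriction is placed on their couplings. The reasoning is the classical one for moment problems [16].

If $\hat G=G$ at $m_*^2$, the minimum is reached by one scalar of mass $m_*$ and weight $\rho_*=d_F(m_*^2-t_F)$. In that case adding mediators can never reduce the signal. As an illustration, shifts of $\pm20\%$ in the $u\bar u$ channel at $M_{t\bar t}=500$ GeV and $\cos\theta=\pm1/2$ correspond to $m_*\simeq131$ GeV and $\rho_*\simeq1.6$.

### 4.3 The dijet bump

The bump of [1] comes from a scalar that is too light to decay into an on-shell top. By Eq. (4.3), *such a scalar must exist whenever*

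$$x_F\eta_F>x_B\eta_B .\tag{4.6}$$

In this case $\sum_i\omega_i(m_t^2-m_i^2)\geq\Omega_*(m_t^2-m_*^2)$. Dropping the negative terms,

$$\sum_{m_i<m_t}\omega_i\,(m_t^2-m_i^2)\geq\frac{8g_S^2}{9cs}\left(x_F\eta_F-x_B\eta_B\right).\tag{4.7}$$

The result is simplest in the limit $|\cos\theta|\to1$. There $\eta_F=\eta_B=2$, so every forward excess satisfies Eq. (4.6). For relative shifts $\pm A$ in the $u\bar u$ channel,

$$x_F-x_B=\tfrac12\left(\sqrt{1+9A/4}-\sqrt{1-9A/4}\right)\geq\tfrac98A .$$

In the same limit $(m^2-t_F)(m^2-t_B)=(m_t^2-m^2)^2+sm^2\geq sm^2$. Eq. (4.7) then implies, at every energy,

$$\sum_{m_i<m_t}\rho_i\left(\frac{m_t^2}{m_i^2}-1\right)\geq\frac{2g_S^2A}{\beta}\geq8\pi\alpha_sA ,\tag{4.8}$$

and hence

$$\sigma_{tS}\big|_{m_S<m_t}\geq8\pi\alpha_sA\inf_{m_{\min}\le m<m_t}\frac{m^2\,\sigma_1(m)}{m_t^2-m^2}.\tag{4.9}$$

For $m_{\min}=100$ GeV, the scalars below the top mass must carry a total weight of at least $1.37A$. If they lie at 140 GeV, their cross section is at least about $160A$ pb at 7 TeV and $590A$ pb at 14 TeV, whatever the heavier spectrum.

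These are bounds on production. The dijet rate also contains the branching ratios, which cascade decays in an extended sector can reduce.

## 5 The Higgs decay $h\to\gamma\gamma$

For charged mass eigenstates with charges $Q_j$ and masses $m_j>m_h/2$, the one-loop amplitude is [1,17]

$$\mathcal A=\mathcal A_{\rm SM}+\frac{v^2}2\,{\rm Tr}(W\Lambda),\qquad W={\rm diag}\left(\frac{Q_j^2A_0(4m_j^2/m_h^2)}{m_j^2}\right).\tag{5.1}$$

Here $\mathcal A_{\rm SM}\simeq-6.5$, and $A_0(x)=-x+x^2\arcsin^2(x^{-1/2})$ is positive and tends to $1/3$ for heavy scalars. We set $\kappa_\gamma=\mathcal A/\mathcal A_{\rm SM}$. Constructive interference with the $W$ loop requires negative portal couplings.

### 5.1 A bound for any field content

We prove in Appendix A that *stability and unitarity imply, for every positive semidefinite $n\times n$ matrix $W$,*

$$-{\rm Tr}(W\Lambda)\leq\left[16\pi\lambda_1\,\frac n{n+1}\,{\rm Tr}\,W^2\right]^{1/2}.\tag{5.2}$$

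Choosing for $W$ the negative part of $\Lambda$, with its sign reversed, we find

$$\sum_{\Lambda_a<0}\Lambda_a^2<16\pi\lambda_1=\frac{8\pi m_h^2}{v^2}\simeq6.5,$$

where $\Lambda_a$ are the eigenvalues of $\Lambda$. The limit does not grow with the number of scalars. Choosing $W$ as in Eq. (5.1), and using $\sqrt{2\pi}\,m_hv/(3|\mathcal A_{\rm SM}|)\simeq(63\text{ GeV})^2$, we obtain

$$\boxed{\;\kappa_\gamma-1\leq(63\text{ GeV})^2\left[\frac n{n+1}\sum_j\frac{Q_j^4\,(3A_0)_j^2}{m_j^4}\right]^{1/2}}\tag{5.3}$$

The scalars thus add at most in quadrature. With $n$ states of unit charge, the mass at which a given enhancement can be obtained grows only as $n^{1/4}$. Applying the one-field limit to each state would suggest $n^{1/2}$. Notice that Eq. (5.3) bounds the signed amplitude. It does not concern the separate possibility that large positive couplings reverse its sign.

For $N$ doublets with $\lambda_3$ proportional to the identity and negative, Eq. (5.2) reads

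$$\lambda_3^2\leq\frac{16\pi\lambda_1}{N+1}.\tag{5.4}$$

In Appendix B we construct, for every $N\geq2$, a unitary potential whose global minimum is the electroweak vacuum and for which $|\lambda_3|$ is 98.5% of this limit. The common charged mass is arbitrary. Both the coefficient and the $n$ dependence of Eq. (5.3) are therefore optimal to within 2%.

For $N=1$ a stronger bound is known. The self-coupling $\lambda_2|\phi|^4$ obeys $\lambda_2\leq4\pi/3$, which is about half of the largest value used in [1], and $\lambda_3\geq-2\sqrt{\lambda_1\lambda_2}\geq-1.47$ [11].

### 5.2 The connection through the $T$ parameter

Let us now specialize to $N$ doublets with $\lambda_5=0$, the choice made in [1] for $N=1$. The neutral states, with masses $m_{0i}$, are related to the charged ones by a unitary matrix $U$. The general formula of [18] reduces to

$$\tau\equiv16\pi s_W^2m_W^2\,\Delta T=\sum_{ij}|U_{ij}|^2F(m_{0i}^2,m_j^2),\qquad F(x,y)=x+y-\frac{2xy}{x-y}\ln\frac xy .$$

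The logarithmic mean is never smaller than the geometric one, so $F(x,y)\geq(\sqrt x-\sqrt y)^2$ and

$$\sum_{ij}|U_{ij}|^2(m_{0i}-m_j)^2\leq\tau\simeq(274\text{ GeV})^2\,\Delta T .\tag{5.5}$$

This has two consequences.

1. *A light charged scalar.* Each row of $U$ has unit norm, so every neutral state has a charged partner within $\sqrt\tau$ of its mass. When Eq. (4.6) holds, there is a charged scalar below $m_t+\sqrt\tau$. Its portal coupling may vanish, so a deviation in $h\to\gamma\gamma$ is allowed but not required.

2. *A second di-photon bound.* The proof of Eq. (5.2) also applies to all $2N$ complex components, with portal matrix $\lambda_3\oplus(\lambda_3+\lambda_4)$ and weight $W\oplus W$. It gives

$$-{\rm Tr}(W\lambda_3)\leq\left[\frac{16\pi\lambda_1N}{2N+1}{\rm Tr}\,W^2\right]^{1/2}+\frac12{\rm Tr}(W\lambda_4).$$

To bound the last term, note that $\frac{v^2}2{\rm Tr}(W\lambda_4)=\sum_{ij}W_j|U_{ij}|^2(m_{0i}^2-m_j^2)$, where $W_j$ are the diagonal entries of $W$. We write $m_{0i}^2-m_j^2=(m_{0i}-m_j)^2+2m_j(m_{0i}-m_j)$ and apply Cauchy–Schwarz together with Eq. (5.5). The result is

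$$\kappa_\gamma-1\leq(63\text{ GeV})^2\left[\frac N{2N+1}\sum_j(3W_j)^2\right]^{1/2}+\frac{\frac12\tau\max_jW_j+\big(\tau\sum_jW_j^2m_j^2\big)^{1/2}}{|\mathcal A_{\rm SM}|}.\tag{5.6}$$

At $\Delta T=0$ this bound is again attained within 2%, now for every $N\geq1$ (see Appendix B). We collect some values in Table 1.

| $N$ | 2 | 3 | 5 | 10 |
|---|---|---|---|---|
| $\lambda_3\geq-1.47$ for each doublet | 0.121 | 0.181 | 0.302 | 0.605 |
| Eq. (5.3) | 0.121 | 0.157 | 0.214 | 0.316 |
| Eq. (5.6), $\Delta T=0$ | 0.094 | 0.119 | 0.158 | 0.229 |

*Table 1: Upper limits on $\kappa_\gamma-1$ for $N$ extra doublets with a common charged mass of 200 GeV.*

## 6 Concluding remarks

We have extended the relations of [1] from one doublet to any number of scalars. The outcome is twofold.

1. A forward excess in top pair production implies the lower bound (4.1) on single top production. For narrow bins the optimal bound is Eq. (4.5), and two mediators suffice to approach it. When Eq. (4.6) holds, part of the signal must come from scalars lighter than the top.

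2. Stability and unitarity limit the di-photon enhancement as in Eq. (5.3), for any number of multiplets of any representation. The limit is optimal within 2%, and for doublets it can be strengthened with the $T$ parameter.

These statements hold at leading order and under the assumptions of Section 2. We have not computed $\sigma_1(m)$ away from the mass quoted in [1], and we do not derive new LHC exclusions. That step now requires only one-scalar calculations, with no scan over spectra. Higgs mixing and trilinear couplings to charged scalars lie outside Eq. (5.3).

## A Stability and unitarity for any number of fields

We prove Eq. (5.2) by averaging the potential over a Gaussian distribution of field values, a device familiar from the Gaussian effective potential [19]. Unitarity bounds this average from above, and stability bounds it from below.

**i. Unitarity.** In terms of canonical real fields, write $V_4=\lambda_{abcd}x^ax^bx^cx^d/24$ with $\lambda$ fully symmetric. A real symmetric matrix $\Sigma$ defines the two-particle state $\Sigma^{ab}|ab\rangle$. The expectation value of the s-wave matrix in this state is

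$$a_0=-\frac{\lambda_{abcd}\Sigma^{ab}\Sigma^{cd}}{32\pi\,{\rm Tr}\,\Sigma^2}.$$

For $H$ alone and $\Sigma=1$ this gives the familiar $-6\lambda_1/16\pi$ [14]. If $\Sigma\geq0$, it is also the covariance of a centered Gaussian distribution. Wick's theorem and $|a_0|\leq1/2$ then give

$$\langle V_4\rangle=\tfrac18\lambda_{abcd}\Sigma^{ab}\Sigma^{cd}\leq2\pi\,{\rm Tr}\,\Sigma^2 .$$

Take the $z_j$ to be complex Gaussian variables with $\langle zz^\dagger\rangle=K$ and $\langle zz^T\rangle=0$, and set all other fields to zero. Each eigenvalue of $K$ appears twice in $\Sigma$, so

$$\langle V_4(0,z)\rangle\leq4\pi\,{\rm Tr}\,K^2 .\tag{A.1}$$

**ii. Stability.** Averaging over $h\to-h$ removes the terms odd in $h$:

$$0\leq\tfrac12\left[V_4(h,z)+V_4(-h,z)\right]=\frac{\lambda_1}4h^4+\frac{h^2}2z^\dagger\Lambda z+V_4(0,z).$$

If $z^\dagger\Lambda z\leq0$, we may choose $h^2=-z^\dagger\Lambda z/\lambda_1$ and obtain

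$$V_4(0,z)\geq\frac{(z^\dagger\Lambda z)^2}{4\lambda_1}.\tag{A.2}$$

**iii. Combination.** Let $P$ project onto the eigenvectors of $\Lambda$ with negative eigenvalues, and set $K=PWP$. The distribution is supported on the range of $P$, where Eq. (A.2) applies. By Wick's theorem,

$$\langle(z^\dagger\Lambda z)^2\rangle=({\rm Tr}\,K\Lambda)^2+{\rm Tr}\big[(K^{1/2}\Lambda K^{1/2})^2\big]\geq\frac{n+1}n({\rm Tr}\,K\Lambda)^2 .$$

The last step is the Cauchy–Schwarz inequality for the $n$ eigenvalues of $K^{1/2}\Lambda K^{1/2}$. Together with Eqs. (A.1) and (A.2), this gives

$$({\rm Tr}\,K\Lambda)^2\leq16\pi\lambda_1\frac n{n+1}{\rm Tr}\,K^2 .$$

Finally, ${\rm Tr}\,K^2\leq{\rm Tr}\,W^2$. Also ${\rm Tr}\,W\Lambda\geq{\rm Tr}\,K\Lambda$, because both $W$ and $\Lambda-P\Lambda P$ are positive semidefinite. Eq. (5.2) follows.

## B Potentials that nearly saturate the bounds

Let $\phi^\dagger\phi$ and $\phi^\dagger\sigma^A\phi$ be summed over the $N$ doublets, with $\sigma^A$ the Pauli matrices. For $p,q\geq0$ consider

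$$V_4=\left(\sqrt{\lambda_a}\,H^\dagger H-\sqrt p\,\phi^\dagger\phi\right)^2+\sum_A\left(\sqrt{\lambda_b}\,H^\dagger\sigma^AH+\sqrt q\,\phi^\dagger\sigma^A\phi\right)^2,\tag{B.1}$$

with $\lambda_a=\lambda_1p/(p+q)$ and $\lambda_b=\lambda_1q/(p+q)$. This potential is non-negative, and its portal couplings are

$$\lambda_3=-2\sqrt{\lambda_1(p+q)},\qquad\lambda_4=4q\sqrt{\frac{\lambda_1}{p+q}},\qquad\lambda_5=0 .$$

**i. Global minimum.** Add the mass terms $-\lambda_1v^2H^\dagger H+\mu_2^2\phi^\dagger\phi$. Put $X=H^\dagger H-v^2/2$ and $y=\phi^\dagger\phi$, and let $y'\leq y$ be the length of the vector $\phi^\dagger\sigma^A\phi$. The second term of Eq. (B.1) is at least $(\sqrt{\lambda_b}H^\dagger H-\sqrt q\,y')^2$. Completing the squares,

$$V+\frac{\lambda_1v^4}4\geq(\sqrt{\lambda_a}X-\sqrt p\,y)^2+(\sqrt{\lambda_b}X-\sqrt q\,y')^2+m_\pm^2\,y ,$$

where $m_\pm^2=\mu_2^2+\lambda_3v^2/2$. The electroweak vacuum is thus the global minimum for every $m_\pm^2>0$.

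**ii. Unitarity.** The potential is invariant under $U(N)\times SU(2)_L$, which block-diagonalizes the scattering matrix. We list the entries of $-16\pi a_0$, whose eigenvalues must not exceed $8\pi$ in modulus.

| Channel | Eigenvalues |
|---|---|
| $HH$ | $2\lambda_1$ |
| $H\phi$ and $H\phi^*$ | $\lambda_3\pm\lambda_4,\ \ \lambda_3,\ \ \lambda_3+2\lambda_4$ |
| $\phi\phi$ | $2p+2q,\ \ 2p-6q$ |
| $\phi\phi^*$, adjoint of $U(N)$ | $2p+6q,\ \ 2p-2q$ |

The $U(N)$-singlet $\phi\phi^*$ states mix with $HH^*$. For isospin 0 and 1 the blocks are

$$\begin{pmatrix}6\lambda_1&\sqrt N(2\lambda_3+\lambda_4)\\ \sqrt N(2\lambda_3+\lambda_4)&(4N+2)p+6q\end{pmatrix},\qquad\begin{pmatrix}2\lambda_1&\sqrt N\lambda_4\\ \sqrt N\lambda_4&2p+(4N-2)q\end{pmatrix}.\tag{B.2}$$

Set $\zeta=0.97$. For $N\geq2$ choose

$$p=\frac{2\pi\zeta(N-2)}{N^2-1},\qquad q=\frac{2\pi\zeta N}{N^2-1},\qquad\text{so that}\qquad\lambda_3^2=\frac{16\pi\lambda_1\zeta}{N+1}.$$

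The $\phi\phi$ and adjoint eigenvalues equal $8\pi\zeta$ times

$$\frac1{N+1},\qquad-\frac1{N-1},\qquad\frac{2N-1}{N^2-1},\qquad-\frac1{N^2-1},$$

and are all allowed. The mixed channels are bounded in modulus by $3|\lambda_3|<4.5$.

Both lower diagonal entries in Eq. (B.2) equal $8\pi\zeta$. The squared off-diagonal entries are $16N\lambda_1p^2/(p+q)$ and $16N\lambda_1q^2/(p+q)$. Since $p\leq q$, each is at most

$$16\pi\lambda_1\zeta\,\frac{N^3}{(N+1)(N-1)^2}\leq\frac{128\pi}3\lambda_1\zeta<17 .$$

This is smaller than $(8\pi-6\lambda_1)(8\pi-8\pi\zeta)\simeq18.4$, so the eigenvalues of both blocks are below $8\pi$. They are also above $-\sqrt{17}$, because the diagonal entries are positive. The potential is unitary and reaches a fraction $\sqrt\zeta\simeq0.985$ of the limit on $|\lambda_3|$ in Eq. (5.4).

For Eq. (5.6) choose instead $q=0$ and $p=8\pi\zeta/(4N+2)$, with $N\geq1$. Then $\lambda_4=0$, $\Delta T=0$ and $\lambda_3^2=16\pi\lambda_1\zeta/(2N+1)$. The isospin-0 block again has lower diagonal entry $8\pi\zeta$, and its squared off-diagonal entry is below $32\pi\lambda_1<17$. All other eigenvalues are $2p$, $2\lambda_1$ or $\lambda_3$. This potential is also unitary, and reaches the same fraction of the bound.
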